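\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\sys}{\ensuremath{(\star)}}
\DeclareMathOperator{\spn}{span}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Open problem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Generic Solutions and Polynomial Removal\\ for Linear Systems over a Finite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gijswijt proved that a subset of $\F_q^n$ with no generic solution to a tame balanced linear system has exponentially small density. We show that for $m$ equations such a set has size $O(c^n)$, where $c<q$ is the slice rank constant for $m$ equations in $2m+1$ variables. So with $2m+1$ variables, the slice rank bound for non-trivial solutions already forces generic solutions, up to a constant factor.

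We also prove an arithmetic removal lemma with polynomial bounds for every tame system, balanced or not. For a single equation we determine the optimal exponent, which answers a question of Fox, Lov\'asz and Sauermann. Finally, we obtain exponential density bounds for a class of systems that strictly contains the tame ones.

The proofs rest on one counting inequality, obtained by the polynomial method, which we combine with matroid union and entropy.
\end{abstract}

\section{Introduction}
Fix a finite field $\F_q$, and write $G=\F_q^n$ and $N=q^n$. We study systems
\begin{equation}\tag*{\sys}
a_{i1}x_1+\cdots+a_{ik}x_k=0\qquad(i=1,\ldots,m)
\end{equation}
in unknowns $x_1,\ldots,x_k\in G$, where $A=(a_{ij})\in\F_q^{m\times k}$ has rank $m$. We put $r=k-m$, so there are $N^r$ solutions in all. Our terminology is that of \cite{G}.
\begin{itemize}
\item The system is \emph{balanced} if each row of $A$ sums to zero. The constant tuples are then solutions, called \emph{trivial}.
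\item A solution of a balanced system is \emph{generic} if all of its affine relations lie in the row space of $A$.
\item A balanced system is \emph{temperate} if, for some $\delta>0$, the sets $S\subseteq G$ that contain no generic solution have size $O(N^{1-\delta})$.
\item The system is \emph{tame} if, for all $m'\geq1$, any $m'$ independent linear combinations of its equations together involve at least $2m'+1$ variables.
\end{itemize}
All bounds below are expressed through the constants
\[
c_{q,\rho}=\inf_{0<z\leq1}(1+z+\cdots+z^{q-1})z^{-\rho(q-1)},\qquad \gamma(\rho)=1-\log_q c_{q,\rho}.
\]
For $0\leq\rho<\frac12$ we have $\gamma(\rho)>0$. We first recall three lines of earlier work.

\paragraph{Non-trivial solutions}
The method of Croot, Lev and Pach \cite{CLP} and Ellenberg and Gijswijt \cite{EG}, in Tao's slice rank form \cite{Tao}, shows that a set with only trivial solutions to a balanced system satisfies
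\begin{equation}\label{eq:slice}
|S|\leq k\,c_{q,m/k}^n.
\end{equation}
This is an exponential saving exactly when $k\geq 2m+1$.

\paragraph{Generic solutions}
Solutions with distinct entries, and generic solutions, were found for various families of systems in \cite{MT,Sau,DG}. Gijswijt \cite{G} then proved that every tame balanced system is temperate. His proof raises the affine rank of a solution one step at a time and loses in the exponent at each step. Following its constants gives $\delta=r^{-\Theta(r)}$ for fixed $q$.

For $q\leq3$ all balanced systems are temperate \cite{BQ,FP,G}. The product theorem of Frederickson and Yepremyan \cite{FY1} implies that products of temperate configurations are temperate. The same authors recently obtained strong bounds for symmetric equations \cite{FY2}.

\paragraph{Counting and removal}
Two solutions $x,y$ are \emph{disjoint} if $x_i\neq y_i$ for all $i$. The arithmetic removal lemma says that a box $S_1\times\cdots\times S_k\subseteq G^k$ with $\eps N$ pairwise disjoint solutions has $\Omega_\eps(N^r)$ solutions. It is due to Green \cite{Green} for one equation, and to Kr\'al', Serra and Vena \cite{KSV} and Shapira \cite{Sha} for systems. These proofs use regularity and give a very weak dependence on $\eps$.

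Polynomial bounds are known for the equation $x_1+\cdots+x_k=0$ over a prime field. Fox and Lov\'asz \cite{FL} found the optimal exponent for $k=3$. Fox, Lov\'asz and Sauermann \cite{FLS} obtained $\eps^CN^{k-1}$ solutions with $C=1+(k-2)/\gamma(1/3)$. They noted that $C\geq 1+(k-2)/\gamma(1/k)$ is necessary, and asked for the smallest possible exponent \cite[Question 1.4]{FLS}.

\subsection*{Main results}
Our first result eliminates the loss in the exponent in Gijswijt's theorem.

\begin{main}\label{A}
Let \sys{} be balanced and tame. If $S\subseteq\F_q^n$ contains no generic solution, then
\[
|S|\leq(2m+1)\,q^{k-m}\,c_{q,m/(2m+1)}^{\,n}.
\]
In particular, \sys{} is temperate with $\delta=1/(2(2m+1)^2\ln q)$.
\end{main}

Thus $\delta$ is inverse quadratic in $m$ and does not depend on $k$. For $k=2m+1$ the bound agrees with \eqref{eq:slice} up to a constant factor. The second result replaces the single set by $k$ arbitrary sets, drops balancedness, and counts solutions.

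\begin{main}\label{B}
Let \sys{} be tame with $m\geq1$, and let
\[
C=1+\sum_{j=m+2}^{k}\gamma\Big(\frac{m}{\max\{j,2m+1\}}\Big)^{-1}.
\]
For every $\eps>0$, a box $S_1\times\cdots\times S_k\subseteq G^k$ with at least $\eps N$ pairwise disjoint solutions contains at least $\eps^CN^{k-m}$ solutions.
\end{main}

By taking a maximal disjoint family, we get the usual form of the removal lemma: if there are fewer than $\eps^CN^{k-m}$ solutions, all can be destroyed by deleting fewer than $\eps N$ elements from each $S_i$. If \sys{} is also balanced, the trivial solutions are disjoint, so every set of density $\alpha$ contains at least $\alpha^CN^{k-m}$ solutions. Random sets show that this requires an exponent of at least $k$, while our exponent is $k+o(k)$ for fixed $q,m$ and $k\to\infty$. For one equation we obtain the exact value.

\begin{main}\label{C}
Let $q$ be prime and $k\geq3$. For the equation $x_1+\cdots+x_k=0$, the conclusion of Theorem~\ref{B} holds with
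\[
C=1+\frac{k-2}{\gamma(1/k)},
\]
and with no smaller exponent.
\end{main}

The last result weakens the tameness hypothesis, and is best stated geometrically. A \emph{configuration} is a finite nonempty set $B$ of vectors over $\F_q$ lying in an affine hyperplane that misses the origin. The linear relations of $B$ form a balanced system, and we call $B$ temperate if that system is. A list of nonzero vectors is \emph{tame} if every subspace of dimension $j\geq1$ contains at most $2j-1$ of them. This is equivalent to tameness of its system of relations.

\begin{main}\label{D}
Let $B$ be a configuration spanning $V$, and let $F$ be a proper subspace of $V$. Partition $B\setminus F$ into classes $B_1,\ldots,B_s$ according to the subspace $F+\spn(v)$, and choose $v_j\in B_j$. Suppose that
\begin{itemize}
\item[\textup{(i)}] the list $v_1+F,\ldots,v_s+F$ is tame in $V/F$;
\item[\textup{(ii)}] some linear map $\pi$ on $V$ sends $B$ onto a temperate configuration, is injective on $F$, and is injective on $F+\spn(v_j)$ whenever $|B_j|\geq2$.
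\end{itemize}
Then $B$ is temperate.
\end{main}

Gijswijt's theorem is the case where $F=0$ and $\pi(B)$ is a point. Theorem~\ref{D} also contains the result for $q\leq3$, and it applies to configurations that lie in no product of tame ones (Examples~\ref{ex:small} and~\ref{ex:grid}). It does not settle the question from \cite{G} of whether all balanced systems are temperate.

\subsection*{Outline of the paper and proofs}
Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:tame} we show that the kernel of a tame matrix is spanned by certain \emph{admissible} lines. Section~\ref{sec:cosets} contains the counting inequality. It says that solutions cluster along each admissible line, unless many of them have an entry in a small exceptional set. Both sections build on an idea of \cite{G}: use matroid union to find two disjoint sets of variables, and compare ranks across them.

In Section~\ref{sec:A} we pass to a subset in which the exceptional set can be chosen in many disjoint ways. Averaging over these choices proves Theorem~\ref{A}, with no induction on the rank. In Section~\ref{sec:B} we turn the counting inequality into an entropy bound. Entropy bounds add over independent directions, which gives Theorem~\ref{B}. A symmetrization then gives Theorem~\ref{C} in Section~\ref{sec:C}. In Section~\ref{sec:D} we prove a removal lemma in which each set is cleaned independently of the others, and deduce Theorem~\ref{D}. Section~\ref{sec:end} discusses what remains open.

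\section{Preliminaries and notation}\label{sec:prelim}
We write $[k]=\{1,\ldots,k\}$. Entropy, denoted $\Ent$, and $\log$ are taken to base $q$.

\subsection*{Tuples and subspaces}
For $x\in G^k$, let $Ax\in G^m$ be the left-hand side of \sys. We regard $x$ as an $n\times k$ matrix with columns $x_1,\ldots,x_k$, and speak of its rows and its rank. For subspaces $W\subseteq\F_q^k$ and $H\subseteq G$, let $W\otimes H$ be the space of tuples with rows in $W$ and columns in $H$.

The solutions of \sys{} form the space $(\ker A)\otimes G$. The rows of a solution of rank $r$ span $\ker A$, so all its linear relations lie in the row space of $A$. For a balanced system, such a solution is therefore generic. Every other solution lies in $K\otimes G$ for a hyperplane $K$ of $\ker A$, and there are fewer than $q^r$ such hyperplanes.

If $H$ is a uniformly random subspace of codimension $e$, then $s$ given linearly independent vectors all lie in $H$ with probability at most $q^{-es}$.

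\subsection*{Polynomials}
For $d\geq0$, let $m_{q,n,d}$ be the number of monomials in $n$ variables with degree at most $d$ and all exponents below $q$. If $d=\rho(q-1)n$, each of them contributes at least $1$ to $(1+z+\cdots+z^{q-1})^nz^{-d}$ for $0<z\leq1$. Hence
\begin{equation}\label{eq:monomials}
m_{q,n,\rho(q-1)n}\leq c_{q,\rho}^n=N^{1-\gamma(\rho)}.
\end{equation}
The function $\gamma$ is nonincreasing and tends to $\gamma(0)=1$ as $\rho\to0$. If $Y$ is uniform on $\{0,\frac1{q-1},\ldots,1\}$, then $c_{q,\rho}/q=\inf_{\lambda\geq0}\mathbb{E}\,e^{\lambda(\rho-Y)}$. So Hoeffding's lemma gives
\begin{equation}\label{eq:hoeffding}
\gamma(\rho)\geq 2(\tfrac12-\rho)^2/\ln q\qquad(0\leq\rho\leq\tfrac12).
\end{equation}

For $u\in G$, let $\nu_d(u)$ be the vector of values of these $m_{q,n,d}$ monomials at $u$. A subset $E\subseteq S$ is \emph{$d$-spanning} for $S$ if $\nu_d(E)$ and $\nu_d(S)$ have the same span. Equivalently, every polynomial of degree at most $d$ that vanishes on $E$ vanishes on $S$. This notion is invariant under affine isomorphisms. Every $S$ has a $d$-spanning subset of size at most $m_{q,n,d}$.

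\subsection*{Matroid terminology}
For $I\subseteq[k]$, let $A_I$ be the submatrix of $A$ with columns in $I$, and let $r_A(I)$ be its rank. We use the matroid union theorem in the following form \cite[Chapter 42]{Sch}.

\begin{theorem}\label{thm:union}
Consider $t$ matroids on a finite set $S$, with rank functions $r_1,\ldots,r_t$. The largest size of a union $T_1\cup\cdots\cup T_t$, with $T_j$ independent in the $j$-th matroid, is
\[
\min_{U\subseteq S}\big(|S\setminus U|+r_1(U)+\cdots+r_t(U)\big).
\]
\end{theorem}

\section{Tame matrices}\label{sec:tame}
If $A$ is tame, then
\begin{equation}\label{eq:tame}
k-|U|+2r_A(U)\geq2m+1\qquad\text{for all }U\subsetneq[k].
\end{equation}
Indeed, the implied equations that avoid $U$ form a space of dimension $m-r_A(U)$. If this dimension is positive, \eqref{eq:tame} follows from the definition, and otherwise it is trivial.

For $I\subseteq[k]$, let $W_I$ be the space of vectors in $\ker A$ with support in $I$.

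\begin{definition}
A pair $(I,J)$ of disjoint subsets of $[k]$ is \emph{admissible} if $|I|=m+1$, $|J|=m$ and $r_A(I)=r_A(J)=m$. In that case $W_J=0$ and $\dim W_I=1$, and we call $W_I$ an \emph{admissible line}.
\end{definition}

\begin{lemma}\label{lem:lines}
Let $A$ be tame, and let $D\subseteq[k]$ with $|D|\leq1$. Then $W_{[k]\setminus D}$ has dimension $r-|D|$ and is spanned by admissible lines.
\end{lemma}
\begin{proof}
No nonzero implied equation is supported on $D$. So $r_A([k]\setminus D)=m$, which gives the dimension.

Let $\mu\in\F_q^k$ be a vector not orthogonal to $W_{[k]\setminus D}$. It suffices to find an admissible line in this space that is not orthogonal to $\mu$. Form $A'$ by appending the row $\mu$ to $A$ and then replacing the column in $D$, if any, by zero. By the choice of $\mu$, the rank of $A'$ is $m+1$. We claim that
\[
k-|U|+r_{A'}(U)+r_A(U)\geq2m+1\qquad\text{for all }U\subseteq[k].
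\]
This is clear for $U=[k]$. For other $U$ we use $r_{A'}(U)\geq r_A(U\setminus D)$. If $r_A(U\setminus D)=r_A(U)$, apply \eqref{eq:tame} to $U$. Otherwise, deleting $D$ from $U$ lowers both its size and its rank by one, and we apply \eqref{eq:tame} to $U\setminus D$.

By Theorem~\ref{thm:union}, there are disjoint column bases $I$ of $A'$ and $J$ of $A$. Since $A'_I$ is invertible, $I$ avoids $D$, we have $r_A(I)=m$, and $\mu$ is not orthogonal to $W_I$.
\end{proof}

\section{Counting cosets}\label{sec:cosets}
The next lemma is our only use of the polynomial method. As in \cite[Section 5]{G}, we test the solution set against functions that annihilate polynomials of low degree. Here $A$ may be any $m\times k$ matrix.

\begin{lemma}\label{lem:key}
Let $S_1,\ldots,S_k\subseteq G$ and $b\in G^m$, and put $Z=\{x\in\prod_iS_i:Ax=b\}$. Let $I,J\subseteq[k]$ be disjoint and not both empty, and let $d=(q-1)nm/|I\cup J|$. For $i\in I\cup J$, let $E_i$ be $d$-spanning for $S_i$. Then the number of cosets of $(W_I+W_J)\otimes G$ that meet $Z$ is at most
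\[
\sum_{i\in I\cup J}|\{x\in Z:x_i\in E_i\}|.
\]
\end{lemma}
\begin{proof}
Both sides are additive over the possible values of the variables outside $I\cup J$. After fixing those variables and changing $b$, we may assume that $I\cup J=[k]$.

For $u\in S_i\setminus E_i$, the vector $\nu_d(u)$ is in the span of $\nu_d(E_i)$. So there is a function $g_{i,u}:S_i\to\F_q$, supported on $E_i\cup\{u\}$, with $g_{i,u}(u)=1$ and $\sum_v g_{i,u}(v)\nu_d(v)=0$. The indicator function of $Ax=b$ is
\[
\prod_{j=1}^m\prod_{l=1}^n\big(1-(Ax-b)_{j,l}^{\,q-1}\big).
\]
It has degree at most $kd$, so each of its monomials has degree at most $d$ in some $x_i$. Consequently, for any choice of $u_i\in S_i\setminus E_i$,
\begin{equation}\label{eq:vanish}
\sum_{x\in Z}\prod_{i=1}^k g_{i,u_i}(x_i)=0.
\end{equation}

For $y\in G^m$ put
\[
P_y=\Big\{x_I\in\prod_{i\in I}S_i:A_Ix_I=y\Big\},\qquad
Q_y=\Big\{x_J\in\prod_{i\in J}S_i:A_Jx_J=b-y\Big\},
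\]
and let $Y$ be the set of $y$ for which both are nonempty. The sets $P_y\times Q_y$ with $y\in Y$ are exactly the nonempty intersections of $Z$ with the cosets in question. So we have to bound $|Y|$.

Let $Y_I$ be the set of $y\in Y$ such that no tuple in $P_y$ has an entry $x_i\in E_i$. For $y\in Y_I$, choose $u\in P_y$ and define $f_y\in\F_q^Y$ by
\[
f_y(y')=\sum_{x_I\in P_{y'}}\prod_{i\in I}g_{i,u_i}(x_i).
\]
When $y'\in Y_I$, only $x_I=u$ can contribute. So the restriction of $f_y$ to $Y_I$ is the indicator of $y$, and the vectors $f_y$ are linearly independent. Define $Y_J$ and linearly independent vectors $f'_y$, $y\in Y_J$, in the same way from the sets $Q_y$.

By \eqref{eq:vanish}, each $f_y$ is orthogonal to each $f'_{y'}$ for the standard bilinear form on $\F_q^Y$. Therefore $|Y_I|+|Y_J|\leq|Y|$, that is,
\[
|Y|\leq|Y\setminus Y_I|+|Y\setminus Y_J|.
\]
For each $y\in Y\setminus Y_I$, the set $P_y\times Q_y$ contains a solution with $x_i\in E_i$ for some $i\in I$. So the first term is at most $\sum_{i\in I}|\{x\in Z:x_i\in E_i\}|$. The second is bounded likewise.
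\end{proof}

\section{Proof of Theorem A}\label{sec:A}
Call a set \emph{$(t,d)$-robust} if it has $t$ pairwise disjoint $d$-spanning subsets. The empty set counts as robust.

\begin{lemma}\label{lem:robust}
Every $S\subseteq G$ has a $(t,d)$-robust subset $R$ with $|S\setminus R|\leq t\,m_{q,n,d}$.
\end{lemma}
\begin{proof}
Consider the matroid on $S$ represented by $\nu_d$, with rank function $\operatorname{rk}$. Applying Theorem~\ref{thm:union} to $t$ copies of it, we obtain disjoint independent sets $T_1,\ldots,T_t$ and a set $R\subseteq S$ with
\[
|S\setminus R|+t\operatorname{rk}(R)=\sum_j|T_j|\leq|S\setminus R|+\sum_j|T_j\cap R|.
\]
Since $|T_j\cap R|\leq\operatorname{rk}(R)$, every $T_j\cap R$ is a basis of $R$. Moreover, $|S\setminus R|\leq\sum_j|T_j|\leq t\,m_{q,n,d}$.
\end{proof}

\begin{proposition}\label{prop:generic}
Let $A$ be tame, let $t=(2m+1)q^r$, and let $d=(q-1)nm/(2m+1)$. Suppose that $R_1,\ldots,R_k\subseteq G$ are $(t,d)$-robust. If $\prod_iR_i$ contains a solution to \sys, then it contains a solution of rank $r$.
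\end{proposition}
\begin{proof}
Let $Z\neq\emptyset$ be the set of solutions in $\prod_iR_i$, and let $K$ be a hyperplane of $\ker A$. By Lemma~\ref{lem:lines}, there is an admissible pair $(I,J)$ with $W_I\cap K=0$. A coset of $W_I\otimes G$ then contains at most one element of $K\otimes G$.

Let $E_i^1,\ldots,E_i^t$ be disjoint $d$-spanning subsets of $R_i$. We apply Lemma~\ref{lem:key} once for each superscript and add the results:
\[
t\,|Z\cap(K\otimes G)|\leq\sum_{i\in I\cup J}\sum_{j=1}^t|\{x\in Z:x_i\in E_i^j\}|\leq(2m+1)|Z|.
\]
So $K\otimes G$ contains at most a fraction $q^{-r}$ of $Z$. As there are fewer than $q^r$ hyperplanes $K$, some element of $Z$ lies in none of the spaces $K\otimes G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Take $t$ and $d$ as in Proposition~\ref{prop:generic}. If $|S|>t\,m_{q,n,d}$, then $S$ has a nonempty $(t,d)$-robust subset by Lemma~\ref{lem:robust}. This subset contains a trivial solution. It therefore contains a solution of rank $r$, which is generic. The stated bounds now follow from \eqref{eq:monomials} and \eqref{eq:hoeffding}.
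\end{proof}

\section{Proof of Theorem B}\label{sec:B}
Consider a box $\prod_iS_i$ with solution set $Z\neq\emptyset$, and let $X$ be uniformly distributed on $Z$. We call the box \emph{$\eps$-spread} if
\[
\Pr(X_i=u)\leq\frac1{\eps N}\qquad\text{for all }i\in[k]\text{ and }u\in G.
\]
This forces $\eps\leq1$. A standard power trick reduces the problem to spread boxes.

\begin{lemma}\label{lem:reduce}
Let $C>0$. Suppose that, for all $n$ and $\eps$, every $\eps$-spread box has at least $\eps^CN^r$ solutions. Then so does every box with at least $\eps N$ pairwise disjoint solutions.
\end{lemma}
\begin{proof}
Let $x^1,\ldots,x^M\in Z$ be pairwise disjoint, where $M\geq\eps N$. For a multiple $\ell$ of $M$, let $T_i\subseteq S_i^\ell\subseteq G^\ell$ consist of the sequences in which each of $x_i^1,\ldots,x_i^M$ occurs $\ell/M$ times. These sets have a common size $T\geq M^\ell/(\ell+1)^M$.

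The box $\prod_iT_i$ contains a solution, obtained by concatenation. Permutations of the $\ell$ positions preserve its solution set and act transitively on each $T_i$. So the box is $(T/N^\ell)$-spread, and $|Z|^\ell\geq(T/N^\ell)^CN^{\ell r}$. Take $\ell$-th roots and let $\ell\to\infty$.
\end{proof}

For a subspace $W\subseteq\ker A$, let $X_W$ be the random coset $X+W\otimes G$, and put
\[
\phi(W)=\Ent(X)-\Ent(X_W)=\mathbb{E}\log|Z\cap X_W|.
\]
Then $\phi\geq0$ and $\phi(0)=0$. The pair $(X_U,X_W)$ determines $X_{U\cap W}$, and each of $X_U$ and $X_W$ determines $X_{U+W}$. So submodularity of entropy gives
\begin{equation}\label{eq:super}
\phi(U+W)+\phi(U\cap W)\geq\phi(U)+\phi(W).
\end{equation}
Let $K_1=W_{[k]\setminus\{1\}}$. Two solutions lie in the same coset of $K_1\otimes G$ exactly when their first entries agree. For an $\eps$-spread box we therefore have
\begin{equation}\label{eq:count}
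\log|Z|=\Ent(X_1)+\phi(K_1)\geq\log(\eps N)+\phi(K_1).
\end{equation}

To bound $\phi$ from below we sample a random subspace, as in \cite{FL}. We do so in a high power of the box, where the numbers of solutions in a coset are governed by $\phi$.

\begin{proposition}\label{prop:entropy}
Suppose that the box is $\eps$-spread. Let $I,J\subseteq[k]$ be disjoint with $|I\cup J|>2m$, and put
\[
\rho=\frac m{|I\cup J|},\qquad \tau=n-\frac{\log(1/\eps)}{\gamma(\rho)}.
\]
Then $\phi(W)\geq\tau\dim W$ for some nonzero subspace $W$ of $W_I$ or of $W_J$.
\end{proposition}
\begin{proof}
Let $\mathcal W$ be the set of nonzero subspaces of $W_I$ or of $W_J$. It is nonempty, since $|I|>m$ or $|J|>m$. Suppose that the conclusion fails. Then $\tau>0$, and there is an $\eta\in(0,\tau)$ with $\phi(W)<(\tau-2\eta)\dim W$ for all $W\in\mathcal W$.

The solution set of the box $\prod_iS_i^\ell$ over $G^\ell$ can be identified with $Z^\ell$. We let $\ell\to\infty$. For uniform $x\in Z^\ell$, the quantity $\log|Z^\ell\cap(x+W\otimes G^\ell)|$ is a sum of $\ell$ independent copies of $\log|Z\cap X_W|$. By the law of large numbers, all but a fraction $o(1)$ of the $x\in Z^\ell$ satisfy
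\begin{equation}\label{eq:typical}
|Z^\ell\cap(x+W\otimes G^\ell)|\leq q^{(\tau-2\eta)\ell\dim W}\qquad\text{for all }W\in\mathcal W.
\end{equation}

Let $H\subseteq G^\ell$ be a uniformly random subspace of codimension $\lceil(\tau-\eta)\ell\rceil$. Call $x\in Z^\ell$ \emph{isolated} if it is the only element of $Z^\ell$ in its coset of $(W_I+W_J)\otimes H$.

Suppose that $x+w+w'\in Z^\ell$, with $w\in W_I\otimes H$ and $w'\in W_J\otimes H$. Since $w$ and $w'$ are solutions with disjoint supports, $x+w$ and $x+w'$ also lie in $Z^\ell$. So if $x$ is not isolated, there is a tuple $w$ with $x+w\in Z^\ell$, with row space equal to some $W\in\mathcal W$, and with columns in $H$. The columns of such a tuple span a space of dimension $\dim W$. For $x$ satisfying \eqref{eq:typical}, the probability that $w$ exists is thus at most
\[
\sum_{W\in\mathcal W}q^{(\tau-2\eta)\ell\dim W}\,q^{-(\tau-\eta)\ell\dim W}=o(1).
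\]
For large $\ell$ we can therefore fix $H$ so that at least half of $Z^\ell$ is isolated.

Write $\gamma=\gamma(\rho)$ and $d=\rho(q-1)\dim H$. For each $i$ and each coset $L$ of $H$, choose a $d$-spanning subset of $S_i^\ell\cap L$ of size at most $|H|^{1-\gamma}$, using \eqref{eq:monomials}. Let $E_i$ be the union of these subsets over $L$, so that $|E_i|\leq N^\ell|H|^{-\gamma}$. Apply Lemma~\ref{lem:key} in every coset of $H^k$ that meets $Z^\ell$, after translating it to $H^k$ by one of its solutions. Since $\prod_iS_i^\ell$ is $\eps^\ell$-spread, summing gives
\[
\tfrac12|Z^\ell|\leq\sum_{i\in I\cup J}|\{x\in Z^\ell:x_i\in E_i\}|\leq k\,|Z^\ell|\,\eps^{-\ell}|H|^{-\gamma}.
\]
But $\dim H\geq(n-\tau+\eta)\ell-1$ and $\gamma(\rho)(n-\tau)=\log(1/\eps)$. Hence $\eps^{-\ell}|H|^{-\gamma}\leq q^{\gamma-\gamma\eta\ell}=o(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
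By Lemma~\ref{lem:reduce}, we may assume that the box is $\eps$-spread. Relabel the variables so that the first column of $A$ is nonzero. Then $W_{\{1\}}=0$. Put
\[
\tau_j=n-\gamma\Big(\frac m{\max\{j,2m+1\}}\Big)^{-1}\log(1/\eps),
\]
which is nondecreasing in $j$.

\begin{claim}
For every subspace $U\subsetneq K_1$ of dimension $a$, there is a nonzero subspace $W\subseteq K_1$ with $U\cap W=0$ and $\phi(W)\geq\tau_{k-a}\dim W$.
\end{claim}

First suppose that $k-a\geq2m+1$. Choose a set $T\subseteq[k]\setminus\{1\}$ of size $a$ on which no nonzero vector of $U$ vanishes identically. Apply Proposition~\ref{prop:entropy} with $I=[k]\setminus(T\cup\{1\})$ and $J=\{1\}$. The resulting $W$ lies in $W_I\subseteq K_1$, and $W_I\cap U=0$.

If $k-a\leq2m$, Lemma~\ref{lem:lines} provides an admissible pair $(I,J)$ with $W_I\subseteq K_1$ and $W_I\not\subseteq U$. For this pair, Proposition~\ref{prop:entropy} gives $\phi(W_I)\geq\tau_{2m+1}=\tau_{k-a}$. This proves the claim.

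By \eqref{eq:super}, the subspace $W$ of the claim satisfies
\[
\phi(U+W)\geq\phi(U)+\tau_{k-a}+\tau_{k-a-1}+\cdots+\tau_{k-a-\dim W+1}.
\]
We start from $U=0$ and repeat until we reach $K_1$, which has dimension $k-m-1$. This yields $\phi(K_1)\geq\sum_{j=m+2}^k\tau_j$. By \eqref{eq:count}, $\log|Z|\geq rn-C\log(1/\eps)$.
\end{proof}

\section{Proof of Theorem C}\label{sec:C}
Let $A=(1,\ldots,1)$. For $k=3$ the counting bound is Theorem~\ref{B}, so let $k\geq4$. By Lemma~\ref{lem:reduce}, it suffices to treat an $\eps$-spread box.

We first make $\phi$ symmetric. Replace $S_i$ by $\prod_\sigma S_{\sigma(i)}\subseteq G^{k!}$, where $\sigma$ runs over all permutations of $[k]$. The new box is $\eps^{k!}$-spread and has $|Z|^{k!}$ solutions. So the required inequality is replaced by its $k!$-th power. The function $\phi$ is replaced by $W\mapsto\sum_\sigma\phi(\sigma W)$. We may therefore assume that $\phi$ is invariant under permutations of the coordinates.

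Put $\tau=n-\log(1/\eps)/\gamma(1/k)$ and $\psi(W)=\phi(W)-\tau\dim W$. Then $\psi$ is also invariant and satisfies \eqref{eq:super}. Apply Proposition~\ref{prop:entropy} with $I=\{1,2\}$ and $J=\{3,\ldots,k\}$. We get a nonzero $W$ with $\psi(W)\geq0$ whose vectors all vanish in two fixed coordinates. By invariance, we may take these to be coordinates $1$ and $2$.

Replace $W$ by a minimal nonzero subspace on which $\psi$ is nonnegative. Then $\psi(W')\leq\psi(W)$ for all subspaces $W'\subseteq W$. So for every subspace $U\subseteq\ker A$ and every permutation $\sigma$,
\[
\psi(U+\sigma W)\geq\psi(U)+\psi(\sigma W)-\psi(U\cap\sigma W)\geq\psi(U).
\]
It follows that the sum $U^*$ of the spaces $\sigma W$ with $\sigma(1)=1$ has $\psi(U^*)\geq0$.

Clearly $U^*\subseteq K_1$. Choose $w\in W$ and $j\geq3$ with $w_j\neq0$. Subtracting from $w$ its image under the transposition $(2\,j)$ gives $w_j(e_j-e_2)\in U^*$, where the $e_i$ are the standard basis vectors. Hence $U^*$ contains $e_i-e_{i'}$ for all $i,i'\geq2$, and $U^*=K_1$. We conclude that $\phi(K_1)\geq(k-2)\tau$. Now \eqref{eq:count} gives
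\[
|Z|\geq\eps^{1+(k-2)/\gamma(1/k)}N^{k-1}.
\]

For optimality we follow the observation in \cite{FLS}. Lov\'asz and Sauermann \cite{LS} proved that for prime $q$ and $k\geq3$ there are boxes in $(\F_q^n)^k$ whose solutions are all pairwise disjoint and number $M=c_{q,1/k}^{\,n-o(n)}$. If an exponent $C$ is valid, then $M\geq(M/N)^CN^{k-1}$. Since $M/N=N^{-\gamma(1/k)+o(1)}$, this forces $(C-1)\gamma(1/k)\geq k-2$. \qed

\section{Proof of Theorem D}\label{sec:D}
In the following removal lemma, the elements deleted from one set depend neither on the other sets nor on the right-hand side of the system.

\begin{proposition}\label{prop:clean}
Let $A$ be tame and let $\gamma=\gamma(m/(2m+1))$. There is a constant $c=c(q,m,k)>0$ with the following property. For each $\eps\in(0,1]$ one can assign to every $S\subseteq G$ a subset $S^\circ$ with $|S\setminus S^\circ|\leq\eps N$, such that for all $S_1,\ldots,S_k\subseteq G$ and all $x\in\prod_iS_i^\circ$,
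\[
\Big|\Big\{y\in\prod_iS_i:Ay=Ax\Big\}\Big|\geq c\,\eps^{r/\gamma}N^r.
\]
\end{proposition}
\begin{proof}
Let $t=(2m+1)q^r$, and let $n_0$ be the least integer with $q^{\gamma n_0}\geq2kt/\eps$. It suffices to find $\frac12(N/q^{n_0})^r$ tuples $y$. If $n\leq n_0$, take $S^\circ=S$ and $y=x$.

Otherwise let $d=(q-1)n_0m/(2m+1)$. For each affine subspace $L$ of dimension $n_0$, Lemma~\ref{lem:robust} gives a $(t,d)$-robust set $R(S,L)\subseteq S\cap L$ that omits at most $tq^{(1-\gamma)n_0}$ elements of $S\cap L$. Let $H$ be a uniformly random subspace of dimension $n_0$, and define
\[
S^\circ=\Big\{u\in S:\Pr\big(u\notin R(S,u+H)\big)\leq\tfrac1{2k}\Big\}.
\]
Summed over $u\in S$, these probabilities total at most $tq^{-\gamma n_0}N\leq\eps N/(2k)$. So $|S\setminus S^\circ|\leq\eps N$.

Let $x\in\prod_iS_i^\circ$. With probability at least $\frac12$, all $k$ robust sets $R(S_i,x_i+H)-x_i\subseteq H$ contain $0$. In that event, Proposition~\ref{prop:generic} gives a solution $w\in H^k$ of rank $r$ with $x+w\in\prod_iS_i$. A fixed tuple of rank $r$ lies in $H^k$ with probability at most $(q^{n_0}/N)^r$. So there are at least $\frac12(N/q^{n_0})^r$ such solutions $w$, and we take $y=x+w$.
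\end{proof}

Let $B$ be a configuration spanning a space $V$ of dimension $r$. The solutions of its system are the restrictions to $B$ of linear maps $V\to G$. Write $P(B,S)$ for the probability that a uniformly random linear map sends $B$ into $S$. The next lemma is essentially known (see \cite[Section 4]{G} and \cite[Lemma 3.2]{FY1}).

\begin{lemma}\label{lem:equiv}
The configuration $B$ is temperate if and only if there are $c,C>0$ such that $P(B,S)\geq c\alpha^C$ for all $n$ and all $S\subseteq G$ of density $\alpha>0$.
\end{lemma}
\begin{proof}
If $S$ has no generic solution, then $P(B,S)\leq q^r/N$. So the lower bound implies that $B$ is temperate.

Conversely, suppose that for all $n_0$, every subset of $\F_q^{n_0}$ of density greater than $Mq^{-\delta n_0}$ has a generic solution, where $M\geq1$. Take $n_0$ minimal with $Mq^{-\delta n_0}<\alpha/2$, and let $\Lambda:\F_q^{n_0}\to G$ be a uniformly random affine map. The expected density of $\Lambda^{-1}(S)$ is $\alpha$. So with probability at least $\alpha/2$ this set has density at least $\alpha/2$, and then it contains a generic solution.

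There are at most $q^{n_0r}$ generic solutions in $\F_q^{n_0}$. Each has $r$ affinely independent entries, so its image under $\Lambda$ is a uniformly random solution in $G$. Hence $q^{n_0r}P(B,S)\geq\alpha/2$, and $P(B,S)=\Omega(\alpha^{1+r/\delta})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $S\subseteq G$ be nonempty and put $\beta=P(\pi(B),S)>0$. By Lemma~\ref{lem:equiv}, it suffices to bound $P(B,S)$ from below by a constant times a fixed power of $\beta$.

Let the rows of $A'$ be a basis of the relations among $v_1+F,\ldots,v_s+F$. Relations among $\ell$ of these vectors that span a space of dimension $j$ form a space of dimension $\ell-j$, and $\ell\leq2j-1$ means $\ell\geq2(\ell-j)+1$. So $A'$ is tame by (i). We use Proposition~\ref{prop:clean} for $A'$, with $\eps=\beta/(2s)$.

For a linear map $f:F\to G$, let $S_j(f)$ be the set of $u\in G$ for which the extension of $f$ to $F+\spn(v_j)$ given by $v_j\mapsto u$ sends $B_j$ into $S$. Call $f$ \emph{good} if it has an extension $g:V\to G$ with $g(B)\subseteq S$ and $g(v_j)\in S_j(f)^\circ$ for all $j$.

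Choose a linear map $\chi:\pi(V)\to G$ uniformly at random, and let $g=\chi\circ\pi$ and $f=g|_F$. Since $\pi$ is injective on $F$, the map $f$ is uniformly distributed. For each $j$ we have
\[
\Pr\big(g(v_j)\in S_j(f)\setminus S_j(f)^\circ\big)\leq\eps.
\]
Indeed, if $|B_j|\geq2$, then by (ii) the vector $g(v_j)$ is uniform and independent of $f$. If $|B_j|=1$, then $S_j(f)=S$ does not depend on $f$, and $g(v_j)$ is uniform because $\pi(v_j)\neq0$. The event $g(B)\subseteq S$ has probability $\beta$ and implies $g(v_j)\in S_j(f)$ for all $j$. So at least a fraction $\beta-s\eps=\beta/2$ of the maps $f$ are good.

Fix a good $f$ with a corresponding extension $g$, and let $x=(g(v_1),\ldots,g(v_s))$. By evaluation at $v_1,\ldots,v_s$, the extensions of $f$ to $V$ correspond bijectively to the tuples $y$ with $A'y=A'x$. Those with $y\in\prod_jS_j(f)$ send $B$ into $S$. By Proposition~\ref{prop:clean}, they make up at least a fraction $c\eps^{C}$ of all extensions, for constants $c,C>0$ independent of $n$ and $S$. Therefore $P(B,S)\geq\frac\beta2\,c\,(\beta/2s)^C$.
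\end{proof}

\begin{example}\label{ex:small}
Let $q\leq3$ and $B=\{1\}\times\F_q^d$. Take $F=\{0\}\times\F_q^{d-1}\times\{0\}$, and let $\pi$ delete the last coordinate. There are $q\leq3$ classes and $\dim V/F=2$, so (i) holds. By induction on $d$, every such $B$ is temperate. This recovers the known result for $q\leq3$, whose proofs in \cite{BQ,FP,FY1} use a similar conditioning.
\end{example}

\begin{example}\label{ex:grid}
Let $q\geq5$ be prime, and let $B$ consist of the nine vectors $(1,\lambda,\lambda\mu)$ with $\lambda\in\{1,2,3\}$ and $\mu\in\{-1,0,1\}$. Its system has $k=9$ and $m=6$. Take $F=\spn((1,0,0))$, and let $\pi$ delete the last coordinate. There are three classes, indexed by $\mu$, and $\pi(B)$ is a three-term progression. Theorem~\ref{D} shows that $B$ is temperate.

However, $B$ does not embed affinely in a product of tame configurations. A tame configuration has at most five points in a plane and at most three on a line. So an embedding would provide two independent linear functions on $\F_q^2$, each taking at most three values on the points $(\lambda,\lambda\mu)$. Up to scaling, one of them is $(a,b)\mapsto\kappa a+b$. Its values include $T=\{\kappa-1,\kappa,\kappa+1\}$ and $\{2u:u\in T\}$, so these sets coincide. Comparing their sums gives $\kappa=0$, and then $2=\pm1$, which is false.
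\end{example}

\section{Concluding remarks}\label{sec:end}
For $k>2m+1$, the ratio $m/(2m+1)$ in Theorem~\ref{A} cannot in general be replaced by the ratio $m/k$ of \eqref{eq:slice}. This follows from an example in \cite{FY2}. If $q=p^2$ and a balanced equation has two coefficients whose ratio lies outside $\F_p$, then $\F_p^n$ contains no generic solution. This set has size $N^{1/2}$, whereas $c_{q,1/k}\to1$ as $k\to\infty$.

We have not decided whether every balanced system is temperate, even for the systems of Cauchy--Schwarz complexity one proposed in \cite{G}. Four-term progressions have $k=2m$, so the exceptional sets in Lemma~\ref{lem:key} need not be small. Theorem~\ref{D} does not reach them either: if $B$ has four collinear points, its hypotheses force $\pi$ to be injective on their span.

For tame systems, Theorem~\ref{C} suggests the following sharpening of Theorem~\ref{B}.

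\begin{problem}
Let $\rho$ be the largest ratio of independent equations to variables involved, over all systems implied by a tame system \sys. Does the conclusion of Theorem~\ref{B} hold with $C=1+(k-m-1)/\gamma(\rho)$?
\end{problem}

\end{document}
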